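\documentclass[11pt]{article}
\usepackage[sc]{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\vote}{\mathsf{vote}}
\newcommand{\wins}{\mathsf{wins}}
\newcommand{\ties}{\mathsf{ties}}
\newcommand{\cs}{\mathsf{score}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Copeland Winners and Exact Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose each vertex of a graph ranks its neighbors, possibly with ties, and any two matchings are compared by a vote of the vertices. A \emph{Copeland winner} is a matching with the best record in these elections, where a tied election counts as half a win. Kavitha and Vaish proved that such a matching cannot be found in polynomial time unless $\mathsf{P}=\mathsf{NP}$.

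We give a short proof of their theorem by a reduction from exact cover. Moving a single edge rules out all but an explicit family of matchings, and a product formula gives the score of every matching in this family. The proof also shows that the problem is hard in bipartite graphs of maximum degree three, and for any tie weight $0\le\alpha<1$ in place of one half.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{roommates instance} is a graph $G=(V,E)$ in which each vertex has a weak ranking of its neighbors and prefers any neighbor to being unmatched. The task is to choose a matching that serves these preferences well. The best-known criterion is the stability of Gale and Shapley~\cite{GS62}. G\"ardenfors~\cite{G75} proposed a different one, in which the vertices vote.

For matchings $M$ and $N$, let $\vote_v(M,N)$ be $1$ if $v$ is better off in $M$, let it be $-1$ if $v$ is better off in $N$, and let it be $0$ otherwise. Put
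\[
\Delta(M,N)=\sum_{v\in V}\vote_v(M,N).
\]
We say that $M$ \emph{defeats} $N$ if $\Delta(M,N)>0$ and \emph{ties with} $N$ if $\Delta(M,N)=0$. A matching is \emph{popular} if no matching defeats it. Some instances have no popular matching, which leads one to ask for a matching with the best overall record.

\subsection{Copeland Winners}

Copeland's rule~\cite{C51} makes this precise. Let $\mu$ be the number of matchings in $G$. Let $\wins(M)$ count the matchings that $M$ defeats, and let $\ties(M)$ count those that it ties with, including $M$ itself.

\begin{definition}[\textbf{Copeland winner}]
For $0\le\alpha\le1$, a \emph{Copeland$^\alpha$ winner} is a matching $M$ that maximizes $\cs_\alpha(M)=\wins(M)+\alpha\cdot\ties(M)$. A \emph{Copeland winner} is a Copeland$^{1/2}$ winner.
\end{definition}

A winner always exists. However, Kavitha and Vaish~\cite{KV23} showed that finding a Copeland winner in a roommates instance with weak rankings is $\mathsf{NP}$-hard. They also noted that their argument extends to every $0\le\alpha<1$ and to graphs of bounded degree. We give a much shorter proof of all these statements, in the following stronger form.

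\begin{theorem}[\textbf{Hardness of Copeland winners}]
\label{thm:main}
Let $0\le\alpha<1$. If a Copeland$^\alpha$ winner of a roommates instance with weak rankings can be found in polynomial time, then $\mathsf{P}=\mathsf{NP}$. This holds even for bipartite graphs of maximum degree three in which one side has strict preferences and each vertex on the other side is indifferent among its neighbors.
\end{theorem}

\paragraph{Background and related work.}
The proof in~\cite{KV23} is the only earlier one that we know of. It reduces from vertex cover to a non-bipartite instance, with a gadget on 104 vertices for each vertex and a gadget on 14 vertices for each edge. The same paper gives a sampling algorithm for matchings that are undefeated in almost half of their elections. That result is independent of the hardness theorem, and we include a condensed proof in the appendix.

Deciding whether a popular matching exists is $\mathsf{NP}$-hard in bipartite graphs with ties~\cite{BIM10,CHK17} and in general graphs with strict preferences~\cite{FKPZ19,GMSZ21}. We use none of these results. In fact, our instances belong to a class in which Cseh, Huang, and Kavitha~\cite{CHK17} solve the popular matching problem in polynomial time.

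\subsection{Our Techniques}

We keep the basic plan of~\cite{KV23}: arrange for every winner to be popular, so that its score is determined by its number of ties, and encode a hard problem in that number. In~\cite{KV23}, the covering constraints are enforced by penalties. This requires lower bounds on the losses and ties of matchings that violate the constraints, obtained by case analysis inside the gadgets. The intended solutions are then shown to be popular by LP duality.

Our instance has no covering constraints to enforce. Every way of assigning each element to a set that contains it gives a popular matching. Elements assigned to the same set compete for a single vertex, and this competition lowers the number of ties. So ties are fewest when the elements are concentrated in few sets, as they are in an exact cover. All other matchings are excluded by moving one edge, and we never have to count their losses or ties.

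Three ingredients have precedents. An exchange like the one in Lemma~\ref{lem:form} is used for the vertex gadgets of~\cite{KV23}. Our popular matchings have the first-choice/second-choice form found by Abraham, Irving, Kavitha, and Mehlhorn~\cite{AIKM07} for one-sided preferences. Assigning elements to sets so as to minimize a concave function of the loads is familiar from minimum entropy set cover~\cite{HK05,CFJ08}.

\section{Finding a Copeland Winner: A Short Reduction}
\label{sec:hardness}

We describe the instance in Section~\ref{sec:overview} and analyze it in Section~\ref{sec:proof}. The only outside result that we need is the $\mathsf{NP}$-completeness of the following standard problem~\cite{Gon85}.

\begin{quote}
\textsf{RESTRICTED EXACT COVER BY 3-SETS}. The input is a set $U$ of $n$ elements and a family $\cS$ of 3-element subsets of $U$, with each element in exactly three sets. Does $\cS$ contain an \emph{exact cover}, i.e., a subfamily that partitions $U$?
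\end{quote}

\subsection{The Construction and an Overview}
\label{sec:overview}

\noindent\textbf{The gadgets.}
The graph $G$ has a vertex for each element $x\in U$ and a vertex for each set $S\in\cS$. For each pair $(x,S)$ with $x\in S$, it has two more vertices $a_{xS}$ and $b_{xS}$. The vertex $a_{xS}$ has three neighbors, which it ranks as follows:
\[
a_{xS}:\qquad x\ \succ\ b_{xS}\ \succ\ S.
\]
There are no other edges (see Fig.~\ref{fig:gadget}). Let $A$ be the set of all vertices $a_{xS}$, and let $B$ be the set of remaining vertices. Each vertex of $B$ is indifferent among its neighbors. Thus $G$ has $8n$ vertices and is of the kind described in Theorem~\ref{thm:main}. For $x\in U$, let $A_x=\{a_{xS}:S\ni x\}$ be the three neighbors of $x$. These triples partition~$A$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill=black,inner sep=1.6pt},
                    rk/.style={fill=white,inner sep=1pt,font=\small}]
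\node[dot,label=above:{$x$}] (x) at (0,1.8) {};
\node[dot,label=below left:{$a_{xR}$}] (a1) at (-4,0) {};
\node[dot,label=below left:{$a_{xS}$}] (a2) at (0,0) {};
\node[dot,label=below left:{$a_{xT}$}] (a3) at (4,0) {};
\node[dot,label=below:{$b_{xR}$}] (b1) at (-2.2,0) {};
\node[dot,label=below:{$b_{xS}$}] (b2) at (1.8,0) {};
\node[dot,label=below:{$b_{xT}$}] (b3) at (5.8,0) {};
\node[dot,label=left:{$R$}] (s1) at (-4,-1.5) {};
\node[dot,label=left:{$S$}] (s2) at (0,-1.5) {};
\node[dot,label=left:{$T$}] (s3) at (4,-1.5) {};
\draw (a1) -- node[rk,pos=0.25] {1} (x);
\draw[line width=2pt] (a2) -- node[rk,pos=0.35] {1} (x);
\draw (a3) -- node[rk,pos=0.25] {1} (x);
\draw[line width=2pt] (a1) -- node[rk,pos=0.45] {2} (b1);
\draw (a2) -- node[rk,pos=0.45] {2} (b2);
\draw[line width=2pt] (a3) -- node[rk,pos=0.45] {2} (b3);
\foreach \i in {1,2,3}{
  \draw (a\i) -- node[rk,pos=0.5] {3} (s\i);
  \draw[dashed] (s\i) -- ++(-0.5,-0.6);
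  \draw[dashed] (s\i) -- ++(0.5,-0.6);
}
\end{tikzpicture}
\caption{\small The gadget of an element $x$ that lies in the sets $R$, $S$, and $T$. The numbers are the ranks given by the vertices of $A_x$. Dashed edges lead to the gadgets of other elements. The thick edges belong to $M_f$ when $f(x)=S$.}
\label{fig:gadget}
\end{figure}

A vertex of $B$ cares only about whether it is matched, and every matching $M$ covers exactly $|M|$ vertices of $B$. Hence, for all matchings $M$ and $N$,
\begin{equation}
\label{eq:delta}
\Delta(M,N)=|M|-|N|+\sum_{a\in A}\vote_a(M,N).
\end{equation}

\noindent\textbf{Assignments.}
An \emph{assignment} is a map $f:U\to\cS$ with $x\in f(x)$ for all $x$. It defines a matching $M_f$, in which $a_{xS}$ is matched to $x$ if $S=f(x)$ and to $b_{xS}$ otherwise. We will show the following.
\begin{itemize}
\item Every winner is $M_f$ for some assignment $f$ (Lemma~\ref{lem:form}).
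\item Every $M_f$ is popular, and $\ties(M_f)$ is given by a product formula (Lemma~\ref{lem:count}).
\item If there is an exact cover, then only exact covers minimize this product (Lemma~\ref{lem:cover}).
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Fix $0\le\alpha<1$. We begin with the exchange argument.

\begin{lemma}
\label{lem:form}
Every Copeland$^\alpha$ winner in $G$ equals $M_f$ for some assignment $f$.
\end{lemma}

\begin{proof}
Let $M$ be a winner. We claim that no $a\in A$ prefers an unmatched neighbor to its situation in $M$. Otherwise, let $M'$ be obtained by matching $a$ to that neighbor and deleting the old edge at $a$, if there is one. Then $|M'|\ge|M|$, the vertex $a$ is better off, and the rest of $A$ is unaffected. By~\eqref{eq:delta}, we have $\Delta(M',N)\ge\Delta(M,N)$ for every $N$, and $\Delta(M',M)>0$. So every $N$ contributes at least as much to $\cs_\alpha(M')$ as to $\cs_\alpha(M)$, and $N=M$ contributes $1$ instead of $\alpha$. This contradicts the choice of $M$ and proves the claim.

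Since $a_{xS}$ is the only neighbor of $b_{xS}$, the claim implies that $a_{xS}$ is matched to $x$ or to $b_{xS}$. Since $x$ is the first choice of its neighbors, the claim also implies that $x$ is matched, say to $a_{xf(x)}$. Thus $M=M_f$.
\end{proof}

Next we count ties. For an assignment $f$, let $d_S=|f^{-1}(S)|$ be the \emph{load} of the set $S$. The loads lie in $\{0,1,2,3\}$ and sum to $n$.

\begin{lemma}
\label{lem:count}
For every assignment $f$, the matching $M_f$ is popular and
\[
\ties(M_f)=3^n\prod_{S\in\cS}\Big(1+\frac{2d_S}{3}\Big).
\]
\end{lemma}

\begin{proof}
Call $a_{xf(x)}$ the \emph{holder} of $x$, and call the other two vertices of $A_x$ its \emph{rivals}. Let $N$ be any matching. As $M_f$ covers $A$, the number of vertices of $A$ unmatched in $N$ is $|M_f|-|N|$. So by~\eqref{eq:delta}, $\Delta(N,M_f)$ is the sum of the following contributions of the vertices $a_{xS}\in A$.
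\begin{center}
\begin{tabular}{l|cccc}
partner of $a_{xS}$ in $N$ & $x$ & $b_{xS}$ & $S$ & none\\ \hline
$a_{xS}$ is the holder & $0$ & $-1$ & $-1$ & $-2$\\
$a_{xS}$ is a rival & $+1$ & $0$ & $-1$ & $-2$
\end{tabular}
\end{center}
Let $\delta_x$ be the total contribution of $A_x$. There are two cases.
\begin{itemize}
\item \emph{No rival is matched to $x$ in $N$.} Then no contribution from $A_x$ is positive. So $\delta_x\le0$, with equality exactly when $N$ agrees with $M_f$ on $A_x$.
\item \emph{One of the two rivals is matched to $x$ in $N$.} It contributes $+1$, the holder at most $-1$, and the other rival at most $0$. So $\delta_x\le0$, with equality exactly when the other rival is matched to its second choice and the holder is matched to its second choice or to $f(x)$.
\end{itemize}
Hence $\Delta(N,M_f)=\sum_x\delta_x\le0$, and $M_f$ is popular. Moreover, $N$ ties with $M_f$ if and only if each triple $A_x$ is matched in one of the $1+2\cdot2=5$ ways just listed. Three of these use no set vertex, and the other two use the set vertex $f(x)$ and no other.

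Choosing one of the five ways for each $x$ gives a matching if and only if no set vertex is used twice. So the choices for different groups $f^{-1}(S)$ are independent. Within the group $f^{-1}(S)$, either no element uses $S$ or exactly one does, which leaves
\[
3^{d_S}+d_S\cdot2\cdot3^{d_S-1}=3^{d_S}\Big(1+\frac{2d_S}{3}\Big)
\]
possibilities. Multiplying over all $S$ gives the formula.
\end{proof}

\begin{lemma}
\label{lem:cover}
Every assignment $f$ satisfies $\ties(M_f)\ge3^{4n/3}$, with equality if and only if its image $f(U)$ is an exact cover.
\end{lemma}

\begin{proof}
For $d\in\{0,1,2,3\}$ we have $1+2d/3\ge3^{d/3}$. This is an equality for $d=0$ and $d=3$. It is strict for $d=1$ and $d=2$, because $(5/3)^3>3$ and $(7/3)^3>9$. Lemma~\ref{lem:count} therefore gives $\ties(M_f)\ge3^n\cdot3^{n/3}$, with equality if and only if every load is $0$ or $3$. This condition says that $f^{-1}(S)=S$ for each $S\in f(U)$, i.e., that the sets in $f(U)$ partition $U$.
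\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $(U,\cS)$, construct $G$ and compute a Copeland$^\alpha$ winner. By Lemma~\ref{lem:form}, it is $M_f$ for an assignment $f$, which we read off. We answer yes if and only if $f(U)$ is an exact cover.

A yes answer is clearly correct. Conversely, suppose that there is an exact cover. It is the image of the assignment $g$ that sends each element to the set covering it. Both $M_f$ and $M_g$ are popular by Lemma~\ref{lem:count}, so
\[
\mu-(1-\alpha)\,\ties(M_f)=\cs_\alpha(M_f)\ \ge\ \cs_\alpha(M_g)=\mu-(1-\alpha)\,\ties(M_g).
\]
As $\alpha<1$, this gives $\ties(M_f)\le\ties(M_g)=3^{4n/3}$. By Lemma~\ref{lem:cover}, $f(U)$ is an exact cover, and we answer yes. Thus a polynomial-time algorithm for finding a winner decides an $\mathsf{NP}$-complete problem in polynomial time.
\end{proof}

\begin{remark}
\label{rem:onesided}
The reduction also works when only the vertices of $A$ vote, as in house allocation with strict lists of length three. The term $|M|-|N|$ disappears from~\eqref{eq:delta}, and Lemma~\ref{lem:form} is unchanged. In the table, each $-2$ becomes $-1$, so a displaced holder may also be unmatched in a tie. This gives $\ties(M_f)=5^n\prod_S(1+2d_S/5)$. Finally, $1+2d/5\ge(11/5)^{d/3}$ for $d\in\{0,1,2,3\}$, again with equality only for $d=0$ and $d=3$.
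\end{remark}

\section{Concluding Remarks}

In our instances a popular matching can be written down at once, and the difficulty lies entirely in choosing one with the fewest ties. We leave two questions open. First, our proof uses the indifference of the vertices in $B$. Is a Copeland winner hard to find in a bipartite graph in which both sides vote and all preferences are strict? Second, Brandt et al.~\cite{BCDLS26} ask about house allocation with complete lists and equally many agents and houses, where the candidates are the perfect matchings. Remark~\ref{rem:onesided} uses incomplete lists and does not settle that case.

\appendix
\section{Almost Semi-Popular Matchings}

A matching is \emph{semi-popular}~\cite{K20} if at most half of all matchings defeat it. For completeness, we prove the approximation result of~\cite{KV23} for this notion. The idea is theirs; we only replace their two samples by one.

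\begin{theorem}[\cite{KV23}]
Given a roommates instance $G=(V,E)$ with weak rankings and $\varepsilon>0$, one can compute in time $\poly(|V|,1/\varepsilon)$ a matching $M$ that, with probability at least $1-1/|V|$, satisfies $\Delta(M,N)\ge0$ for at least $(1/2-\varepsilon)\mu$ matchings $N$.
\end{theorem}

\begin{proof}
Jerrum and Sinclair~\cite{JS89} showed how to sample, in time $\poly(|V|,1/\varepsilon)$, from a distribution within total variation distance $\varepsilon/2$ of the uniform distribution on all matchings of $G$. Draw $M_0,\dots,M_k$ independently in this way, where $k=\lceil16|V|/\varepsilon^4\rceil$. Let $X_i$ be the fraction of indices $j\ne i$ with $\Delta(M_i,M_j)\ge0$, and return an $M_i$ with the largest $X_i$. In every pair at least one matching is undefeated, so this largest value is at least $1/2$.

Let $p(M)$ be the fraction of all matchings $N$ with $\Delta(M,N)\ge0$. Conditioned on $M_i$, the variable $X_i$ is the average of $k$ independent indicators, each with mean at most $p(M_i)+\varepsilon/2$. By Hoeffding's inequality~\cite{H63}, such an average exceeds its mean by $t>0$ or more with probability at most $e^{-2kt^2}$. Hence
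\[
\Pr\big[X_i>p(M_i)+\varepsilon\text{ for some }i\big]\ \le\ (k+1)\,e^{-k\varepsilon^2/2}\ \le\ 2k\cdot\frac{8}{k^2\varepsilon^4}\ \le\ \frac1{|V|},
\]
where we used $e^s\ge s^2/2$ for $s\ge0$. Outside this event, the returned matching has $p(M_i)\ge1/2-\varepsilon$.
\end{proof}

\end{document}
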